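\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teon}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\newcommand{\RR}{\overline{\mathcal R}{}_{g,S_3}^{S_3}}
\newcommand{\ds}{\delta_{\mathrm{sep}}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}

\title{A short proof of general type for moduli of curves with an $S_3$-cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

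\begin{document}

\begin{abstract}
We give a short proof of Galeotti's theorem that the moduli space of genus $g$
curves with a connected $S_3$-cover is of general type for all odd $g\geq13$.
The study of its singularities is replaced by an elementary criterion that
holds for every finite cover of $\Mg$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of Galeotti
\cite{Gal} on the Kodaira dimension of $\RR$, the moduli space of stable complex
curves of genus $g$ with a connected admissible (equivalently, twisted)
$S_3$-cover.

The model for such results is the work of Harris, Mumford and Eisenbud on $\Mg$
\cite{HM,EH}. It was adapted to the Prym moduli space $\overline{\mathcal R}_g$
by Farkas and Ludwig \cite{FL}, and to curves of level $3$ by Chiodo, Eisenbud,
Farkas and Schreyer \cite{CEFS,CF}. In each case one shows that the canonical
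class is big, and separately that pluricanonical forms extend to a
desingularization. For $\RR$, the first step uses a list of the boundary
divisors, pencils on K3 surfaces and an orbifold Riemann--Roch formula. The
second uses the classification of the non-canonical singularities, which takes a
separate paper \cite{Gal2}, followed by a contraction of curves of elliptic
tails.

Today there is also an indirect proof. The space $\RR$ is a finite cover of
$\overline{\mathcal R}_g$, and the latter is of general type for all $g\geq13$,
odd or even, by \cite{FL,Br,FJP} and the preprint \cite{Far}. This moves the
difficulty to harder theorems. One needs the analysis of singularities in
\cite{FL}, a separate construction in genus $15$, and in genus $13$ both rank two
Brill--Noether theory and a case of the strong maximal rank conjecture.

We use neither of these proofs. Our starting point is the following criterion
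(Theorem~\ref{teo:crit}), in which $\ds=\sum_{j\geq1}\delta_j$. It asks nothing
about the singularities of the cover.

\begin{teon}
Let $g\geq4$ and let $\pi\colon X\to\Mg$ be a finite surjective morphism from a
normal variety. Suppose that for some $a<13$ there is an effective $\Q$-divisor
\[
D\sim\pi^*\bigl(a\lambda-\tfrac32\delta_0-5\ds\bigr)
\]
with multiplicity at least $\frac12$ along every component of
$\pi^{-1}(\Delta_0)$ where $\pi$ is generically unramified. Then $X$ is of
general type.
\end{teon}

The idea of paying for singularities with extra vanishing along the boundary
appears in the work of Chen, Costantini and M\"oller on strata of differentials
\cite{CCM}. The estimate we need is a logarithmic, weighted variant of the
Reid--Tai inequality of \cite[\S1]{HM}. We prove it from scratch, and avoid most
of the usual case analysis by comparing an automorphism with its square.

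As in \cite{FL,CEFS,Gal}, we obtain $D$ by combining the Hurwitz divisor with a
theta divisor, whose existence is checked on hyperelliptic curves. Over smooth
curves, our theta divisor is the sum of Galeotti's Koszul divisor and the
pullback of the divisor $\mathcal D_{g:2}$ of \cite{FL}. We compute its class
along the whole boundary at once, using the ordinary Grothendieck--Riemann--Roch
formula. The outcome is $a=12+\frac6{g-1}+\frac6{g+1}$, which gives the main
theorem of \cite{Gal}.

\begin{teon}[Galeotti]
If $g\geq13$ is odd, then $\RR$ is of general type.
\end{teon}

The extension theorem of \cite{Gal} for arbitrary pluricanonical forms is neither
used nor reproved. Apart from textbook material, we quote only the construction
of the moduli space, Mumford's relations and the class of the Hurwitz divisor.

In \S\ref{sec:adm} we state these results and prove two facts about monodromy.
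In \S\ref{sec:plur} we prove the criterion. In \S\ref{sec:kod} we construct the
theta divisor and finish the proof.

\section{Stable curves and admissible covers}\label{sec:adm}

We work over $\C$. Divisors have rational coefficients and $\sim$ denotes
$\Q$-linear equivalence. A class is \emph{effective} if it contains an effective
$\Q$-divisor.

\subsection{Divisors on the moduli space of curves}\label{sec:mg}

We refer to \cite[Chapters XI--XIV]{ACG} for background. Let $C$ be a stable
curve of genus $g\geq4$ and $u\colon\mathcal C\to(S,0)$ its Kuranishi family, so
that $S/\Aut(C)$ is a neighborhood of $[C]$ in $\Mg$. Near a node $q$ the family
has equation $xy=t_q$, and the $t_q$ are part of a coordinate system on $S$. The
conormal line $L_q$ to $\{t_q=0\}$ at $0$ is the tensor product of the cotangent
lines to the two branches at $q$. If $\Delta=\{\prod t_q=0\}$, the
Kodaira--Spencer map gives an $\Aut(C)$-equivariant isomorphism
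\begin{equation}\label{eq:KS}
\Omega^1_S(\log\Delta)\cong u_*\omega_u^{\otimes2}.
\end{equation}

We denote by $\delta_0$ and $\ds=\sum_{j\geq1}\delta_j$ the $\Q$-divisors on
$\Mg$ that pull back on $S$ to the sum of the $\{t_q=0\}$ over the
non-separating and the separating nodes respectively. Thus $\delta_0$ is the
prime divisor $\Delta_0$. Put $\delta=\delta_0+\ds$ and
$\kappa=u_*(c_1(\omega_u)^2)$. The Hodge class $\lambda=c_1(u_*\omega_u)$ is big,
because it is the pullback of an ample class under the Torelli map to the Satake
compactification. Mumford's relations \cite[\S5]{Mum} are
\begin{equation}\label{eq:mum}
12\lambda=\kappa+\delta,\qquad c_1(u_*\omega_u^{\otimes2})=13\lambda-\delta .
\end{equation}

For odd $g$, Harris and Mumford \cite{HM} proved that the Hurwitz divisor, the
closure of the locus of curves of gonality at most $\frac{g+1}2$, has class a
positive multiple of
\[
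(g+3)\lambda-\frac{g+1}6\,\delta_0-\sum_{j=1}^{\lfloor g/2\rfloor}j(g-j)\delta_j .
\]
If $g\geq11$, then $6j(g-j)\geq6(g-1)\geq5(g+1)$. So for odd $g\geq11$ the class
\begin{equation}\label{eq:H}
H=\Bigl(6+\frac{12}{g+1}\Bigr)\lambda-\delta_0-5\ds
\end{equation}
is effective.

\subsection{Admissible covers and their monodromy}

An \emph{admissible $S_3$-cover} of a stable curve $C$ is a nodal curve $F$ with
an $S_3$-action and a quotient map $p\colon F\to C$ that is a principal bundle
away from the nodes of $C$. Over a node, a family of such covers is required to
have the local form
\begin{equation}\label{eq:node}
\{x'y'=s\}\longrightarrow\{xy=s^\ell\},\qquad x=(x')^\ell,\quad y=(y')^\ell,
\end{equation}
with cyclic stabilizer of order $\ell\in\{1,2,3\}$ acting by
$(x',y')\mapsto(\zeta x',\zeta^{-1}y')$. We call $\ell$ the \emph{index} of the
node. It is the order of the monodromy of a nearby smooth cover along the
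vanishing cycle.

By \cite{ACV}, the connected admissible $S_3$-covers form a smooth proper
Deligne--Mumford stack, isomorphic to the stack of connected balanced twisted
$S_3$-covers, in which the covers of smooth curves are dense. Its coarse space
$\RR$ is normal, and $\pi\colon\RR\to\Mg$ is finite and surjective. We often omit
$\pi^*$ from the notation. We write
\[
\pi^*\delta=\delta^{(1)}+\delta^{(2)}+\delta^{(3)},
\]
where $\delta^{(\ell)}$ collects, with their multiplicities, the components whose
general curve has a node of index $\ell$.

The connected covers of a smooth curve $C$ correspond to the conjugacy classes of
surjections
\[
\pi_1(C)=\bigl\langle a_1,b_1,\dots,a_g,b_g\ \big|\ \textstyle\prod[a_j,b_j]\bigr\rangle\longrightarrow S_3 .
\]
We write $\alpha_j,\beta_j$ for the images of $a_j,b_j$. The next lemma is known
(see \cite{CLP} for all dihedral groups).

\begin{lemma}\label{lem:irr}
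The space $\RR$ is irreducible.
\end{lemma}

\begin{proof}
We show that the mapping class group is transitive on the classes of surjections.
It surjects onto $\mathrm{Sp}_{2g}(\Z)$, so it is transitive on the non-zero
cohomology classes modulo any prime. Applying this modulo $2$, we may assume that
$\beta_1=(12)$ and that all the other generators map to $A_3$. The relation gives
$[\alpha_1,\beta_1]=1$, so $\alpha_1=1$. Now $(\alpha_2,\dots,\beta_g)$ is a
non-zero vector of $A_3^{2g-2}$, and the mapping classes supported on the last
$g-1$ handles permute these vectors transitively.
\end{proof}

\begin{lemma}\label{lem:ram}
A component of $\pi^{-1}(\Delta_0)$ where $\pi$ is generically unramified appears
in $\delta^{(1)}$, with multiplicity $1$.
\end{lemma}

\begin{proof}
The monodromy of $\pi$ around $\Delta_0$ is the Dehn twist $b_1\mapsto b_1a_1$
about the vanishing cycle $a_1$. An unramified sheet is a class of surjections
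fixed by this twist. So there is $z\in S_3$ with
$z\beta_1z^{-1}=\beta_1\alpha_1$ that commutes with the images of all the other
generators. We must show that $\alpha_1=1$.

Suppose not. Then $z\neq1$. Non-trivial elements of $S_3$ have abelian
centralizers, so $[\alpha_j,\beta_j]=1$ for $j\geq2$, and hence
$[\alpha_1,\beta_1]=1$. Thus $z$ and $\beta_1$ both centralize $\alpha_1$, so they
commute. This gives $\alpha_1=1$, a contradiction.
\end{proof}

\section{Pluricanonical forms on finite covers}\label{sec:plur}

In this section $g\geq4$, and the group $S_3$ plays no role.

\subsection{An age inequality}

Write the eigenvalues of a linear operator of finite order as $e^{2\pi iw}$ with
$0\leq w<1$. We call the numbers $w$ its \emph{weights}. Their sum, with
multiplicities, is its \emph{age}. Automorphisms always act by pullback.

\begin{defin}
Let $\sigma$ be an automorphism of a stable curve $C$ of genus $g$. For a node
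$q$, let $w_q(\sigma)$ be the least $w\geq0$ such that every power $\sigma^k$
fixing $q$ acts on $L_q$ by $e^{2\pi ikw}$. Put $\gamma_q=4$ if $q$ is separating
and $\gamma_q=\frac12$ otherwise, and set
\[
\mu(\sigma)=\age\bigl(\sigma\,|\,H^0(\omega_C^{\otimes2})\bigr)+\sum_q\gamma_q\,w_q(\sigma).
\]
\end{defin}

\begin{lemma}\label{lem:age}
If $\sigma\neq1$, then $\mu(\sigma)\geq1$.
\end{lemma}

\begin{proof}
For a component $N$ of the normalization of $C$, let $P_N\subset N$ be the
preimage of the nodes and put $Q_N=H^0(N,2K_N+P_N)$. There is an equivariant
exact sequence
\begin{equation}\label{eq:Q}
0\to\bigoplus_NQ_N\to H^0(\omega_C^{\otimes2})\to\bigoplus_q\C\to0 .
\end{equation}

\emph{Step 1: involutions.} Let $\sigma^2=1$. Then $w_q=\frac12$ if $\sigma$ is
the identity on exactly one branch at $q$, and $w_q=0$ otherwise. Moving to a
general fixed point of $\sigma$ in $S$ smooths the nodes with $w_q=0$ and does not
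change $\mu$. So we may assume that all $w_q=\frac12$, and then $\sigma$ preserves
every component and every branch.

Take $N$ on which $\sigma\neq1$, and let $h,h'$ be the genera of $N$ and
$N/\sigma$. Since $\sigma$ fixes $P_N$ pointwise, stability gives $h\geq1$. The
invariant part of $Q_N$ consists of the quadratic differentials on $N/\sigma$
with at most simple poles at the $2h+2-4h'$ branch points. Hence the weight
$\frac12$ occurs on $Q_N$ with multiplicity $h+h'-2+|P_N|$. If $P_N$ is empty,
then $h=g\geq4$ and the age is at least $1$. If $|P_N|=1$, the node is separating
and contributes $2$. If $|P_N|\geq2$, the age and the nodes each contribute at
least $\frac12$.

\emph{Step 2: a minimal counterexample.} Now choose $\sigma\neq1$ in $\Aut(C)$
with $\mu(\sigma)$ minimal, and suppose that $\mu(\sigma)<1$. By Step~1,
$\sigma^2\neq1$. We have $w_q(\sigma^2)\leq2w_q(\sigma)$, so a weight
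$\geq\frac12$ on $H^0(\omega_C^{\otimes2})$ would give
$\mu(\sigma^2)\leq2\mu(\sigma)-1<\mu(\sigma)$. Therefore
\begin{equation}\label{eq:half}
\text{all the weights of $\sigma$ on $H^0(\omega_C^{\otimes2})$ are less than $\tfrac12$.}
\end{equation}
An operator that cyclically permutes $k\geq2$ non-zero direct summands has a
weight $\geq\frac12$, because its eigenvalues on their sum are stable under
multiplication by $e^{2\pi i/k}$. By \eqref{eq:Q}, $\sigma$ therefore fixes every
node, and preserves every $N$ with $Q_N\neq0$. If $\sigma N\neq N$, then $N$ is
rational with $|P_N|=3$, and all its nodes join it to $\sigma N$, which forces
$g=2$. So $\sigma$ preserves every $N$, and $\sigma^2$ fixes every $P_N$
pointwise.

\emph{Step 3: a component $N$ on which $\sigma^2\neq1$ has genus one.} By
stability $N$ has genus $h\geq1$, and $P_N\neq\varnothing$ if $h=1$. So the group
generated by $\sigma^2|_N$ acts faithfully on $H^0(K_N)$. Applying
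\eqref{eq:half} to the squares of eigenforms, we see that the weights of $\sigma$
on $H^0(K_N)$ lie in $[0,\frac14)\cup[\frac12,\frac34)$. Applying it to their
products, we see that they all lie in the same interval. Choose the sign so that
the operator $\pm\sigma$ has its weights in $[0,\frac14)$.

The eigenvalues of $\pm\sigma$ on $H^1(N,\Q)$ form a Galois-stable set, and have
positive real part. If $\zeta\neq1$ is one of them, the algebraic integer
$\zeta+\zeta^{-1}-1$ has all its conjugates in $(-1,1)$, so it is zero. Thus the
weights of $\pm\sigma$ on $H^0(K_N)$ are $0$ or $\frac16$. The weight $\frac16$
occurs, by faithfulness. It occurs only once, since otherwise $\frac13$ would
occur at least three times on $Q_N$. Hence $\sigma^2|_N$ has order $3$ and its
quotient has genus $h-1$. By the Riemann--Hurwitz formula it has $5-2h$ fixed
points. A cyclic cover cannot have exactly one branch point, so $h=1$ and
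$|P_N|\leq3$. Moreover $\sigma$ has weight $\rho\in\{\frac16,\frac23\}$ on
$H^0(K_N)$, and weight $\frac13$ on $H^0(2K_N)$.

\emph{Step 4: such a component is an elliptic tail.} As $g>2$, some node $q$ joins
$N$ to another component $N'$. Its preimage $x\in P_N$ is fixed by $\sigma$.
Suppose that $\sigma$ fixes a second point of $P_N$. Then $\rho=\frac23$, since
for $\rho=\frac16$ there is only one fixed point. Also $Q_N$ surjects onto the
line of polar parts at $x$, which has weight $\rho$, and this contradicts
\eqref{eq:half}. Suppose instead that $\sigma$ exchanges two points of $P_N$.
Since $H^1(\Oo_N(x))=0$, the space $Q_N$ surjects onto the sum of the two lines of
polar parts at these points. The lines are exchanged, which again contradicts
\eqref{eq:half}. So $P_N=\{x\}$ and $q$ is separating.

Since $g>2$, the component $N'$ is not an elliptic tail. By what we have just
shown, $\sigma^2=1$ on $N'$. Hence $w_q\equiv\rho$ modulo $\frac12$, so
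$w_q\geq\frac16$ and $\mu(\sigma)\geq\frac13+4\cdot\frac16=1$. This is a
contradiction.
\end{proof}

\subsection{A criterion for general type}

\begin{teo}\label{teo:crit}
Let $\pi\colon X\to\Mg$ be a finite surjective morphism from a normal variety.
Let $D\sim\pi^*(a\lambda-\frac32\delta_0-5\ds)$ be an effective $\Q$-divisor, with
$a<13$. Suppose that $D$ has multiplicity at least $\frac12$ along every component
of $\pi^{-1}(\Delta_0)$ where $\pi$ is generically unramified. Then $X$ is of
general type.
\end{teo}

\begin{proof}
Let $Y\to X$ be a projective desingularization, $D_Y$ the pullback of $D$, and
$f\colon Y\to\Mg$ the composite map. By \eqref{eq:KS} and \eqref{eq:mum},
\[
K_Y\sim f^*(13\lambda-\delta)+\sum_Ec_EE .
\]
Here $E$ runs over the prime divisors of $Y$, and $c_E\in\Q$ is the order along
$E$ of the (possibly multivalued) pullback of a local generator of
$\det\Omega^1_S(\log\Delta)$. Hence
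\[
K_Y\sim(13-a)f^*\lambda+\Bigl(D_Y+f^*\bigl(\tfrac12\delta_0+4\ds\bigr)+\sum_Ec_EE\Bigr).
\]
Since $f^*\lambda$ is big, it suffices to show that the divisor in parentheses is
effective.

Fix $E$ and a general point $y\in E$, and let $f(y)=[C]$. Take a small polydisc
$U$ centered at $y$, with coordinates $y_1,\dots,y_{3g-3}$ such that
$E\cap U=\{y_1=0\}$. As $y$ is general, $U\setminus E$ maps to the locus of smooth
curves without automorphisms, over which $S\to S/\Aut(C)$ is an unramified Galois
covering. Let $\sigma\in\Aut(C)$ be the monodromy around $E$, and $m$ its order.
After the substitution $y_1=z^m$, the map $f$ lifts to a map $\tilde f$ into $S$.
The lift is bounded, so it extends holomorphically across $z=0$, and it satisfies
\begin{equation}\label{eq:equiv}
\tilde f(0)=0,\qquad
\tilde f(e^{2\pi i/m}z,y_2,\dots)=\sigma\,\tilde f(z,y_2,\dots).
\end{equation}

For each node $q$ of $C$, the function $\tilde f^*t_q$ is a unit times
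$z^{mv_q}=y_1^{v_q}$, for some $v_q\in\frac1m\Z_{>0}$. We have to prove that
\begin{equation}\label{eq:goal}
\mult_ED_Y+c_E+\sum_q\gamma_qv_q\geq0 .
\end{equation}
If $\sigma^k$ fixes $q$, then by \eqref{eq:equiv} it acts on $L_q$ by
$e^{2\pi ikv_q}$. Thus $v_q\geq w_q(\sigma)$.

Next choose a frame of $\Omega^1_S(\log\Delta)$ near $0$ made of eigenforms for
$\sigma$. By \eqref{eq:KS}, their weights are those of $\sigma$ on
$H^0(\omega_C^{\otimes2})$. The pullback of an eigenform of weight $w$ is a
logarithmic form, so it is a combination of the invariant forms
$dy_1/y_1,dy_2,\dots,dy_{3g-3}$ with coefficients holomorphic in $z,y_2,\dots$.
By \eqref{eq:equiv} these coefficients are multiplied by $e^{2\pi iw}$ under
$z\mapsto e^{2\pi i/m}z$, so they are divisible by $z^{mw}=y_1^w$. Taking the wedge
product of the frame gives
\begin{equation}\label{eq:cE}
c_E\geq\age\bigl(\sigma\,|\,H^0(\omega_C^{\otimes2})\bigr)-1 .
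\end{equation}
Hence $c_E+\sum\gamma_qv_q\geq\mu(\sigma)-1$. If $\sigma\neq1$, then
\eqref{eq:goal} follows from Lemma~\ref{lem:age}.

Suppose that $\sigma=1$. Then the $v_q$ are positive integers and
$c_E=J-\sum v_q$, where $J\geq0$ is the order along $E$ of the Jacobian of
$\tilde f$. By \eqref{eq:cE}, inequality \eqref{eq:goal} holds unless $c_E=-1$ and
$\sum\gamma_qv_q<1$. In that case $\sum v_q=J+1$, so $C$ has a single node $q$,
this node is non-separating, $v_q=1$ and $J=0$. Then $f$ is \'etale at a general
point of $E$, and $E$ dominates $\Delta_0$. So $E$ is the strict transform of a
component of $\pi^{-1}(\Delta_0)$ where $\pi$ is generically unramified. The left
side of \eqref{eq:goal} is then at least $\frac12-1+\frac12=0$.
\end{proof}

\section{The Kodaira dimension}\label{sec:kod}

From now on $g=2k+1\geq5$. In \S\ref{sec:van} we prove the vanishing that makes
the theta divisor exist, and in \S\ref{sec:class} we compute its class.

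\subsection{A vanishing statement}\label{sec:van}

For a smooth curve $C$, put
\[
M=\ker\bigl(H^0(\omega_C)\otimes\Oo_C\to\omega_C\bigr),\qquad
V=\textstyle\bigwedge^kM\otimes\omega_C .
\]
The bundle $M$ has rank $2k$ and slope $-2$, so $V$ has slope $g-1$.

For a connected $S_3$-cover $p\colon F\to C$ we have
$p_*\Oo_F=\Oo_C\oplus\epsilon\oplus R^{\oplus2}$. Here $\epsilon$ and $R$ are the
flat bundles given by the sign character and by the irreducible representation of
dimension $2$. Let $\nu\colon\widetilde C=F/A_3\to C$ be the intermediate double
cover and $\iota$ its involution. Then $\nu_*\Oo_{\widetilde C}=\Oo_C\oplus\epsilon$
and $R=\nu_*\eta$, where the line bundle $\eta$ defining $F\to\widetilde C$ has
order $3$ and $\iota^*\eta\cong\eta^{-1}$. Conversely, a connected \'etale double
cover with such an $\eta$ determines a connected $S_3$-cover. Every such double
cover occurs, because its Prym variety has points of order $3$.

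\begin{prop}\label{prop:van}
For a general point of $\RR$ we have $H^0(V\otimes\epsilon)=H^0(V\otimes R)=0$.
\end{prop}

\begin{proof}
By semicontinuity and Lemma~\ref{lem:irr}, one example for each of the two
vanishings is enough. Let $h_j\colon C_j\to\PP^1$, for $j=1,2$, be double covers
with involutions $\iota_j$. Assume that they are branched over disjoint sets of
$2d_j>0$ points, with $d_1+d_2=2k+2$. The curve
$\widetilde C=C_1\times_{\PP^1}C_2$ is smooth and connected, and
$\iota=(\iota_1,\iota_2)$ acts freely on it. The quotient is a hyperelliptic curve
$h\colon C\to\PP^1$ of genus $g$.

We have $\omega_C=h^*\Oo(2k)$ and $M=h^*\Oo(-1)^{\oplus2k}$, so $V$ is a sum of
copies of $h^*\Oo(k)$. By the projection formula, it suffices to make
$h_*\epsilon$, respectively $h_*R$, a sum of copies of $\Oo(-k-1)$.

The bundle $h_*\epsilon$ is the anti-invariant part of
$h_{1*}\Oo\otimes h_{2*}\Oo$, which is $\Oo(-d_1)\oplus\Oo(-d_2)$. So for
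$\epsilon$ we take $d_1=d_2=k+1$.

For $R$, take a double cover $A\to\PP^1$ of genus one and a line bundle $\theta$
of order $3$ on $A$. The direct image of $\theta$ has no cohomology, so it is
$\Oo(-1)^{\oplus2}$. Let $(C_1,\eta_1)$ and $(C_2,\eta_2)$ be the pullbacks of
$(A,\theta)$ under general maps $\PP^1\to\PP^1$ of degrees $1$ and $k$. Then
$d_1=2$ and $d_2=2k$. The line bundle $\eta=\eta_1\boxtimes\eta_2$ on
$\widetilde C$ satisfies $\eta^3\cong\Oo$ and $\iota^*\eta\cong\eta^{-1}$. By flat
base change,
\[
h_*\nu_*\eta=h_{1*}\eta_1\otimes h_{2*}\eta_2
=\Oo(-1)^{\oplus2}\otimes\Oo(-k)^{\oplus2}=\Oo(-k-1)^{\oplus4}.
\]
In particular $\eta$ has no sections, so it is non-trivial. It defines the
required cover.
\end{proof}

\begin{rmk}
Covers of hyperelliptic curves of this product type were studied in \cite{LRR}.
The vanishing for $R$ is stated in \cite{Gal}, with an appeal to a result of
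\cite{CEFS} on torsion line bundles on $C$. We give a direct construction because
$\eta$ does not descend to $C$.
\end{rmk}

\subsection{The theta divisor}\label{sec:class}

There is a normal variety $B$, finite and surjective over $\RR$, that carries a
family of admissible covers
$\mathcal F\xrightarrow{p}\mathcal C\xrightarrow{u}B$ inducing this map
\cite[Proposition 2.6]{Vis}. To prove that a class on $\RR$ is effective, it is
enough to do so on $B$ and push forward. We may also discard a closed subset of
codimension $2$ of $\RR$ together with its preimage. So we assume that $B$ is
smooth and that the fibers of $u$ have at most one node.

Put $n=2k=g-1$ and $K=c_1(\omega_u)$. On $\mathcal C$ define
$M=\ker(u^*u_*\omega_u\to\omega_u)$ and $V=\bigwedge^kM\otimes\omega_u$, and let
$r=\binom nk$.

\begin{lemma}\label{lem:V}
The sheaf $V$ is locally free of rank $r$, and
\[
u_*\Bigl(\ch_2(V)-\tfrac12c_1(V)K\Bigr)
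=-\frac{rn}{4(n-1)}\,(10\lambda-\delta_0-2\ds).
\]
\end{lemma}

\begin{proof}
Let $Z\subset\mathcal C$ be the subscheme given by $x=y=0$ near each separating
node $xy=t$, so that $u_*[Z]=\ds$. We claim that the sequence
\[
0\to M\to u^*u_*\omega_u\to\omega_u\to\omega_u|_Z\to0
\]
is exact. The cokernel of the evaluation map commutes with base change, so we may
compute it on a Kuranishi family, where $Z$ is reduced. The only possible base
point of the canonical system of a fiber is a separating node. There all the
sections vanish. Since both components have positive genus, there are sections
equal, up to units, to $x\cdot\frac{dx}x$ and to $y\cdot\frac{dy}y$. The claim
follows from Nakayama's lemma.

Since $x,y$ is a regular sequence, $M$ is locally free of rank $n$. The exact
sequence gives $c_1(M)=\lambda-K$ and
\[
u_*\bigl(c_1(M)^2\bigr)=\kappa-4n\lambda,\qquad 2u_*\ch_2(M)=-\kappa+2\ds .
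\]
Let $m_1,\dots,m_n$ be the Chern roots of $M$. Those of $V$ are
$\frac12(K+\lambda+\xi)$, where $\xi$ runs over the $r$ sums $\sum\pm m_j$ with
$k$ signs of each kind. The mean of $\xi$ is $0$. The product of the signs in two
distinct positions has mean $-\frac1{n-1}$, so the mean of $\xi^2$ is
$\frac1{n-1}\bigl(2n\ch_2(M)-c_1(M)^2\bigr)$. Now
\[
\ch_2(V)-\tfrac12c_1(V)K=\tfrac18\sum_\xi\bigl((\lambda+\xi)^2-K^2\bigr),
\]
and the pushforward of this class is
\[
\frac r8\Bigl(\frac{n(-\kappa+2\ds)-(\kappa-4n\lambda)}{n-1}-\kappa\Bigr)
=-\frac{rn}{4(n-1)}\,(\kappa-2\lambda-\ds).
\]
It remains to substitute $\kappa=12\lambda-\delta_0-\ds$.
\end{proof}

Fix a transposition $\tau\in S_3$, and let
$\mathcal T=\mathcal F/\langle\tau\rangle$ be the associated triple cover of
$\mathcal C$. By \eqref{eq:node}, $\mathcal F$ and $\mathcal T$ are families of
connected nodal curves whose relative dualizing sheaves are the pullbacks of
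$\omega_u$. In particular they are stable. We mark their classes
$\lambda,\kappa,\delta$ with a subscript.

\begin{lemma}\label{lem:hodge}
We have
$\lambda_{\mathcal F}-\lambda_{\mathcal T}=3\lambda-\frac14\delta^{(2)}-\frac29\delta^{(3)}$.
\end{lemma}

\begin{proof}
Consider a node $xy=s^\ell$ of $\mathcal C$ of index $\ell$. The nodes above it
have the following smoothing parameters.
\[
\begin{array}{c|ccc}
 & \ell=1 & \ell=2 & \ell=3\\ \hline
\mathcal F & s\ \text{(six times)} & s,s,s & s,s\\
\mathcal T & s,s,s & s,s^2 & s
\end{array}
\]
Hence $\delta_{\mathcal F}-\delta_{\mathcal T}=3\delta^{(1)}+\frac13\delta^{(3)}$.
Moreover $\kappa_{\mathcal F}-\kappa_{\mathcal T}=6\kappa-3\kappa=36\lambda-3\delta$.
Add these two equalities and apply the first relation of \eqref{eq:mum} to
$\mathcal F$ and $\mathcal T$.
\end{proof}

\begin{prop}\label{prop:theta}
The following class on $\RR$ is effective:
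\[
\Theta=\Bigl(6+\frac4{g-1}\Bigr)\lambda-\delta_0-2\ds
+\frac13\bigl(\delta^{(2)}+\delta^{(3)}\bigr).
\]
\end{prop}

\begin{proof}
Let $W$ be the $\tau$-anti-invariant summand of $p_*\Oo_{\mathcal F}$. The
invariant summand is the direct image of $\Oo_{\mathcal T}$. The sheaf $W$ is flat
over $B$ and restricts to $\epsilon\oplus R$ on a smooth fiber, so $V\otimes W$
has Euler characteristic zero on the fibers. Therefore $Ru_*(V\otimes W)$ is
represented by a map between two vector bundles of the same rank on $B$. By
Proposition~\ref{prop:van} its determinant is not identically zero, so the class
$-c_1(Ru_*(V\otimes W))$ is effective.

We apply Grothendieck--Riemann--Roch for local complete intersection morphisms
\cite[\S18.3]{Ful} to $v\colon\mathcal F\to B$, first with the pullback of $V$ and
then with $\Oo_{\mathcal F}^{\oplus r}$. Subtracting, we get
\[
c_1(Rv_*p^*V)=r\lambda_{\mathcal F}+6\,u_*\Bigl(\ch_2(V)-\tfrac12c_1(V)K\Bigr).
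\]
The same formula holds for $\mathcal T$, with $3$ in place of $6$. The difference
of the two is $c_1(Ru_*(V\otimes W))$. By Lemmas~\ref{lem:V} and~\ref{lem:hodge},
\[
-c_1\bigl(Ru_*(V\otimes W)\bigr)=\frac{3rn}{4(n-1)}(10\lambda-\delta_0-2\ds)
-r\Bigl(3\lambda-\frac14\delta^{(2)}-\frac29\delta^{(3)}\Bigr).
\]
Dividing by $\frac{3rn}{4(n-1)}$ gives the effective class
\[
\Bigl(6+\frac4n\Bigr)\lambda-\delta_0-2\ds
+\frac{n-1}n\Bigl(\frac13\delta^{(2)}+\frac8{27}\delta^{(3)}\Bigr).
\]
We obtain $\Theta$ by adding positive multiples of $\delta^{(2)}$ and
$\delta^{(3)}$.
\end{proof}

\subsection{Proof of the main theorem}

Let $g\geq13$ be odd. By Proposition~\ref{prop:theta} and \eqref{eq:H}, we can
represent $\Theta$ and $\pi^*H$ by effective $\Q$-divisors on $\RR$. Set
\[
D=\tfrac32\,\Theta+\tfrac12\,\pi^*H+\tfrac12\,\delta^{(1)},\qquad
a=12+\frac6{g-1}+\frac6{g+1}.
\]
Then $D$ is effective, and
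\[
D\sim a\lambda-2\delta_0-\tfrac{11}2\ds
+\tfrac12\bigl(\delta^{(1)}+\delta^{(2)}+\delta^{(3)}\bigr)
=a\lambda-\tfrac32\delta_0-5\ds .
\]
Since $g\geq13$, we have $a\leq12+\frac12+\frac37<13$. By Lemma~\ref{lem:ram}, $D$
has multiplicity at least $\frac12$ along every component of $\pi^{-1}(\Delta_0)$
where $\pi$ is generically unramified. By Theorem~\ref{teo:crit}, $\RR$ is of
general type. \qed

\end{document}
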